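# The depth needed for efficient pseudo-likelihood inference for Matérn random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Matérn field of known smoothness $\nu$ is observed at $n$ sites in a bounded region of $\mathbb R^d$, $d\le3$. Its microergodic parameter is estimated from Vecchia's pseudo-likelihood, in which each observation is conditioned on its $m$ nearest predecessors. The depth $m$ needed for efficiency is shown to be governed by the distance $\beta$ from $\nu$ to the nearest integer. For general designs and orderings, and with the range unknown, it suffices that $m$ grows faster than $1$, $\log n$ or $n^{(d-4\beta)/(2d-4\beta)}$, according as $4\beta>d$, $4\beta=d$ or $4\beta<d$. The last exponent is proved to be optimal in each dimension. For the maximin ordering with $d\le2$ and $\nu<d/4$, the exact threshold is found to be $n^{1/4-\nu/d}$, and below it no normalization gives a normal limit. In particular, polylogarithmic depth is not sufficient in general.

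*Keywords:* asymptotic efficiency; composite likelihood; fixed-domain asymptotics; Matérn covariance; prediction-based estimating functions; Vecchia approximation.

## 1. Introduction

Likelihood inference for a Matérn field observed ever more densely in a bounded region is by now well understood. Zhang [21] identified the parameter that can be estimated consistently when $d\le3$. Asymptotic normality of its maximum likelihood estimator was proved by Du, Zhang and Mandrekar [5], Wang and Loh [20] and Kaufman and Shaby [11]. Wider classes of models and unknown smoothness have recently been treated by Simas and Wallin [15] and Castruccio [4].

For large samples, the likelihood is commonly replaced by the pseudo-likelihood of Vecchia [19], in which each observation is conditioned on only $m$ earlier ones. How large $m$ must be for the estimator to remain efficient has been an open problem. Bachoc and Lagnoux [2] considered fixed $m$ on the line, and found a slow rate and a non-Gaussian limit for $\nu<1/4$. Zhang, Tang and Banerjee [22] gave abstract sufficient conditions and left dimensions $d\ge2$ open. They also stated that $m=n^\epsilon$ suffices on the line for every $\epsilon>0$, a claim that we correct in Section 5.

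Kang, Schäfer, Guinness and Katzfuss [10], building on [14], showed that polylogarithmic $m$ is enough for Markov fields conditioned to vanish outside the region. Without this conditioning they conjectured approximate normality, and their simulations suggested that polylogarithmic $m$ still suffices. Szabo and Zhu [18] studied the corresponding question for nonparametric regression, where bounded $m$ gives optimal rates.

Our model is a centred stationary Gaussian field $X$ on $\mathbb R^d$, $d\le 3$, with spectral density $\theta f_\alpha$, where
$$f_\alpha(\omega)=(\alpha^2+|\omega|^2)^{-s},\qquad s=\nu+d/2 .$$
The smoothness $\nu>0$ is known, the inverse range $\alpha$ lies in a compact interval $\mathcal A\subset(0,\infty)$, and $\theta>0$ is the microergodic parameter. The field is observed without error at distinct sites $x_1,\dots,x_n\in D=[0,1]^d$, which may depend on $n$. With $\beta=\operatorname{dist}(\nu,\mathbb Z)$, define
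$$m_n^*=\begin{cases}1,&4\beta>d,\\ \log n,&4\beta=d,\\ n^{(d-4\beta)/(2d-4\beta)},&4\beta<d.\end{cases}\tag{1}$$

We prove, for every $\nu$ and without boundary conditioning, that $m/m_n^*\to\infty$ gives efficiency under mild geometric conditions. For the exponential covariance in the plane, this confirms what was seen numerically in [10]. We also prove that the exponent in (1) cannot be lowered. The conjecture in [10], read as a limit theorem at polylogarithmic depth, turns out to be false, even for the ordering used there.

The approach is taken from Küchler and Sørensen [12], who treated a finite-depth pseudo-likelihood for stochastic delay equations as a prediction-based estimating function. Its efficiency loss is then determined by the correlations between prediction errors; see also Stein, Chi and Welty [17]. In [12] these correlations decay exponentially. Here they need not be square summable, as happens for quadratic variations of fractional Brownian motion (Guyon and León [8]), and the main work is to find their size.

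Section 2 introduces the estimator and two examples. The prediction errors are analysed in Section 3, and efficiency is proved in Section 4. Lower bounds for the two examples are derived in Section 5.

## 2. The pseudo-likelihood function and its efficiency loss

Throughout, $p=\lfloor\nu\rfloor$, $q=p+1$ and $w(\omega)=(1+|\omega|^2)^{-1/2}$. Positive constants $c,C$ may depend on $d,\nu,\mathcal A$ and the constants in our conditions, but not on $n$, $m$ or the sites. For matrices, $\|\cdot\|$ is the Frobenius norm, which is monotone on positive semi-definite matrices.

For a real measure $\mu$ with finite support, write $\mu(u)=\int u\,d\mu$, $X(\mu)=\int X\,d\mu$ and $\hat\mu(\omega)=\int e^{\mathrm i\omega\cdot y}\mu(dy)$. For a weight $f$, put $\langle\mu,\mu'\rangle_f=\int\hat\mu\,\overline{\hat\mu'}f$. The symbol $\|\cdot\|_f$ denotes both the associated norm and that of $L^2(f)$. Thus $\operatorname{Var}X(\mu)=\theta\|\mu\|_{f_\alpha}^2$.

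Fix a *depth* $m<n$ and put $M=n/m$. Let $N_i$ consist of the $\min(m,i-1)$ sites among $x_1,\dots,x_{i-1}$ nearest to $x_i$, with ties broken arbitrarily. Let $v_i$ be the minimum of $\|\delta_{x_i}-\phi\|^2_{f_\alpha}$ over measures $\phi$ on $N_i$, and put $\varepsilon_i=v_i^{-1/2}(\delta_{x_i}-\phi)$ for the minimizer. The pseudo-likelihood is
$$\tilde L_n(\theta,\alpha)=\prod_{i=1}^n(2\pi\theta v_i)^{-1/2}\exp\{-X(\varepsilon_i)^2/(2\theta)\}.$$
When all earlier sites are used, we write $v_i^*$ and $\varepsilon_i^*$. This gives the exact likelihood, and the $\varepsilon_i^*$ are orthonormal.

The pseudo-score for $\theta$ is proportional to the prediction-based estimating function $\sum_i(X(\varepsilon_i)^2-\theta)$. Its zero is
$$\tilde\theta_n(\alpha)=Q_n(\alpha)/n,\qquad Q_n(\alpha)=\sum_iX(\varepsilon_i)^2 .$$
We write $\tilde\theta_n$ when the true $\alpha$ is inserted. An estimator $T_n$ is called *efficient* if $\sqrt n(T_n-\theta)\to N(0,2\theta^2)$ in distribution. This is the information bound when $\alpha$ is known.

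Put $A_{ij}=\langle\varepsilon_i,\varepsilon_j^*\rangle_{f_\alpha}$. Then $R=AA^T$ is the correlation matrix of the prediction errors, and we denote its eigenvalues by $\lambda_1\ge\dots\ge\lambda_n$. We have
$$\operatorname{Var}\tilde\theta_n=2\theta^2n^{-2}\,(n+\|R-I\|^2).\tag{2}$$
The two terms correspond to the matrices $M^{(1)}$ and $M^{(2)}_n$ in [12].

**Lemma 2.1.** *The estimator $\tilde\theta_n$ is efficient if and only if $\|R-I\|^2=o(n)$. If $\limsup\lambda_1/\|R\|>0$, then no affine normalization of $\tilde\theta_n$ has a non-degenerate normal limit.*

*Proof.* We can write $n(\tilde\theta_n/\theta-1)=\sum\lambda_j(\xi_j^2-1)$ with independent standard normal $\xi_j$. Replacing every $\lambda_j$ by $1$ causes an error of variance $2\|R-I\|^2$, which proves sufficiency.

The standardized sum has bounded moments of all orders, and its third moment is at least $(\lambda_1/\|R\|)^3$. By convergence of types, a non-degenerate normal limit requires that the variances converge to that of the limit and that this third moment tends to $0$. The remaining claims follow. ∎

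Let $H^s$ be the Sobolev space on $\mathbb R^d$. Since $|\mu(u)|\le C\|\mu\|_{f_\alpha}\|u\|_{H^s}$, Bessel's inequality gives $\sum_j|\varepsilon_j^*(u)|^2\le C\|u\|_{H^s}^2$. Taking for $u$ a smoothly truncated exponential, we obtain a bound of the kind used in [16]:
$$f_\alpha(\omega)\sum_j|\hat\varepsilon^*_j(\omega)|^2\le C,\qquad\text{and hence}\qquad\sum_i|\hat\varepsilon_i(\omega)|^2\le C\lambda_1\quad\text{for }|\omega|\le\alpha.\tag{3}$$

For $i>m$, let $r_i=\max_{y\in N_i}|y-x_i|$. The following assumption limits the clustering of the sites.

**Condition 2.2.** There is a $c_0\in(0,1]$ such that $r_i\ge c_0M^{-1/d}$ for all $i>m$.

The condition holds for every ordering if the sites are $cn^{-1/d}$-separated. By a union bound, it also holds with probability tending to one for independent sites with a bounded density, provided that $m\ge\log n$.

Fix $\Lambda\ge1$. We call an index $i>m$ *regular* if
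$$|P(y)|\le\Lambda\max_{N_i}|P|$$
for all polynomials $P$ of degree at most $p$, and all $y$ in the affine hull of $N_i\cup\{x_i\}$ with $|y-x_i|\le r_i$. This is a norming set property [9], which was brought into the study of Vecchia processes in [18].

Let $M_0$ be the smallest number of balls of radius $M^{-1/d}$ that cover the sites with irregular index $i>m$. Always $M_0\le CM$, and $M_0=0$ when $\nu<1$. Below, $m_0$ denotes a sufficiently large constant.

**Example 2.3 (maximin ordering).** Suppose that the sites are $cn^{-1/d}$-separated and that each point of $D$ is within $Cn^{-1/d}$ of a site. Order them so that $x_i$ maximizes the distance to its predecessors [7]. By comparing volumes, the first $i$ sites have separation and fill distance of order $i^{-1/d}$, and $r_i\asymp(m/i)^{1/d}$. Thus Condition 2.2 holds.

Moreover, $N_i$ has fill distance at most $Cm^{-1/d}r_i$ in some ball of radius $cr_i$. By Markov's inequality for polynomials, $M_0=0$ for $m\ge m_0$ and a suitable $\Lambda$.

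**Example 2.4 (coordinate ordering).** For $d=1$, $x_i=i/n$ and $m\ge q$, Condition 2.2 holds and $M_0=0$. For a square grid in lexicographic order and $m\ge m_0$, the argument of Example 2.3 applies to all sites whose first coordinate exceeds $CM^{-1/d}$. Hence $M_0\le CM^{1-1/d}$.

We also consider the *transect design*, which consists of the $n=2mL^d$ sites
$$(j_1/L,\dots,j_{d-1}/L,\ j/(2mL)),\qquad 1\le j_1,\dots,j_{d-1}\le L,\quad 1\le j\le 2mL,$$
in lexicographic order. For $j>m$, the neighbours are the $m$ preceding sites on the same line. Condition 2.2 holds, and $M_0\le CM^{1-1/d}$ if $m\ge q$.

## 3. Prediction errors of finite depth

To work *at scale* $t\in(0,1]$ means to replace the sites by $x_i/t$ and $f_\alpha$ by $f_a$, where $a=\alpha t$. This is the model for $t^{-\nu}X(t\,\cdot)$, so $R$ and the ratios $v_i/v_i^*$ are unchanged. In the original units, the Fourier transform of the $i$th error is $t^{-\nu}\hat\varepsilon_i(t\omega)$. In this section we work at scale $t$, and all constants are independent of $t$.

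The low frequencies are separated by writing
$$f_a=h+g,\qquad h(\omega)=(a^2+|\omega|^2+e^{-|\omega|^2})^{-s}.$$
Both parts are positive and even, and $g\ge ca^{-2s}$ for $|\omega|\le a$. For each multi-index $\gamma$,
$$h\asymp w^{2s},\qquad|\partial^\gamma h|\le C_\gamma w^{|\gamma|}h,\qquad|\partial^\gamma g|\le C_\gamma(a+|\omega|)^{-2s-|\gamma|}e^{-|\omega|}.\tag{4}$$

Put $|\mu|_j=\|w^j\hat\mu\|_h$. This norm is equivalent to that of $H^{-s-j}$, so multiplication by a smooth function with bounded derivatives is continuous for it. Fix an even integer $l>s+2d$. If $\mu$ is carried by a fixed ball about the origin, testing against truncated functions $y^\gamma e^{\mathrm i\omega\cdot y}$ gives
$$|\partial^\gamma\hat\mu(\omega)|\le C_\gamma|\mu|_l\,w(\omega)^{-s-l}.\tag{5}$$

Let $e_i$ and $v_i^h$ be defined as $\varepsilon_i^*$ and $v_i^*$, but with $h$ in place of $f_a$. Then $v_i^h\le v_i^*\le v_i$. Put $\kappa_i=|e_i|_l$. Fix a smooth function $\chi$ that equals $1$ near the origin and has support in $|y|<1/3$.

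The first lemma is a weighted energy estimate of Caccioppoli type. It uses only the orthogonality of a prediction error to the past.

**Lemma 3.1.** *Place the origin at $x_i$, and let $\partial$ be a coordinate derivative. For $j\ge1$ and $\rho\ge1$,*
$$\sum_{k=0}^j\|w^{j-k}\partial^k\hat e_i\|_h\le C_j|e_i|_j,\qquad\|(1-\chi(\cdot/\rho))e_i\|_h\le C\rho^{-l}\kappa_i.\tag{6}$$
*Moreover, for every unit cube $\Omega$, however many sites it contains,*
$$\sum_{x_i\in \Omega}\kappa_i^2\le C.\tag{7}$$

*Proof.* Put $F=\hat e_i$ and $b_k=\|w^{j-k}\partial^kF\|_h$. For $0<k<j$, integration by parts and (4) give
$$b_k^2\le b_{k-1}b_{k+1}+Cb_{k-1}b_k .$$
By induction on $k$, we get $b_k\le\eta b_{k+1}+C_\eta b_0$ for every $\eta>0$. Hence also $b_k\le\eta b_j+C_\eta b_0$ for $k<j$.

Let $y_r$ be the coordinate belonging to $\partial$. The measure $y_r^{2j}e_i$ is carried by the earlier sites, so it is $h$-orthogonal to $e_i$. After $j$ integrations by parts this reads
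$$\int\partial^jF\,\partial^j(\bar Fh)=0 .$$
It follows that $b_j\le C\sum_{k<j}b_k$, and a small $\eta$ gives the first inequality in (6). The second follows with $j=l$, because $(1-\chi(y/\rho))/\sum_ry_r^l$ and its derivatives are $O(\rho^{-l})$.

Let $\psi$ be smooth, compactly supported and equal to $1$ within distance $\rho$ of $\Omega$, with derivatives bounded independently of $\rho$. For a large fixed $\rho$, (6) gives $|(1-\psi)e_i|_l\le\kappa_i/2$ whenever $x_i\in \Omega$. Therefore $\kappa_i\le2|\psi e_i|_l$. The $e_i$ are $h$-orthonormal, so $h\sum_i|\widehat{\psi e_i}|^2\le C$, as in (3). Integrating against $w^{2l}$ proves (7). ∎

With the origin at $x_i$, write $\hat\varepsilon_i=P_i+E_i$, where $P_i$ is the Taylor polynomial of degree $p$ at $\omega=0$. The exponent $\beta$ enters through the size of $P_i$.

**Lemma 3.2.** *Let $i$ be regular, and suppose that $1\le r_i\le \bar r$ at scale $t$. With constants that may depend on $\bar r$,*
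$$\log(v_i/v_i^*)+\|\varepsilon_i-e_i\|_h^2+\|\varepsilon_i\|_g^2+|\varepsilon_i|_l^2\le C\kappa_i^2,\tag{8}$$
$$\|P_i\|_g\le C\kappa_ia^\beta.\tag{9}$$

*Proof.* We omit the index $i$ on $\varepsilon,e,\kappa,P,E$. By regularity and the Hahn–Banach theorem, every measure on $N_i\cup\{0\}$ can be *matched* by a measure $\phi$ on $N_i$. By this we mean that $\phi$ has the same moments of orders up to $p$, and that its total variation is at most $C$ times the largest modulus of these moments.

The measure $\chi e$ is carried by $N_i\cup\{0\}$, and its moments are $O(\kappa)$ by (5). Let $\phi$ match it, and put $\mu=\chi e-\phi$. Since $\mu-e$ is carried by the earlier sites, (6) gives
$$\|\mu\|_h^2=1+\|\mu-e\|_h^2\le1+C\kappa^2 .$$
By (5) and Taylor's formula, $|\hat\mu|\le C\kappa|\omega|^qw^{-s-l}$. As $q>\nu$, it follows that $\|\mu\|_g\le C\kappa$. Because $\mu$ has mass $(v_i^h)^{-1/2}$ at the origin, we conclude that $v_i\le(1+C\kappa^2)v_i^h$.

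Furthermore, $\langle\varepsilon,e\rangle_h=(v_i^h/v_i)^{1/2}$, so
$$\|\varepsilon-e\|_h^2+\|\varepsilon\|_g^2=2-2(v_i^h/v_i)^{1/2}\le C\kappa^2 .$$
This proves (8). Now (5) gives $|E|\le C\kappa|\omega|^qw^{-s-l}$ and $\|E\|_g\le C\kappa$. Thus $\|P\|_g\le C\kappa$, which is (9) for integer $\nu$.

Suppose that $p<\nu<q$, so that $\beta=\min(\nu-p,q-\nu)$. Write $P=\sum c_\gamma\omega^\gamma$ and $Y=\|P\|_g$. Integration over $|\omega|\le a$ shows that
$$|c_\gamma|\le CYa^{\nu-|\gamma|}\le CYa^\beta .$$
Let $\phi$ now match $\varepsilon$. Then $\hat\phi=P+E'$, where $\|\phi\|_h+\|E'\|_g\le CYa^\beta$.

The prediction equations $\langle\varepsilon,\phi\rangle_{f_a}=0$ and $\langle e,\phi\rangle_h=0$ imply $\langle\varepsilon,\phi\rangle_g=-\langle\varepsilon-e,\phi\rangle_h$. Expanding the left side and using (8), we get
$$Y^2\le C\kappa Ya^\beta+\sum_{|\gamma|\le p}|c_\gamma|\,\Big|\int E\,\omega^\gamma g\,\Big| .$$

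If $|\gamma|<p$, then $q+|\gamma|<2\nu$, and the integral is $O(\kappa a^{q+|\gamma|-2\nu})$. The corresponding term is $O(\kappa Ya^{q-\nu})$.

If $|\gamma|=p$, the Taylor term of degree $q$ in $E$ contributes nothing, because $p+q$ is odd and $g$ is even. The remainder of $E$ is $O(\kappa|\omega|^{q+1}w^{-s-l})$, so the integral is $O(\kappa)$.

Altogether $Y^2\le C\kappa Ya^\beta$, which proves (9). ∎

Irregular indices cost only a logarithm.

**Lemma 3.3.** *Let $J$ be a set of indices $i>m$ such that, at scale $t$, $r_i\ge1$ and the sites $x_i$ lie in one ball of radius $1/3$. Then $\sum_{i\in J}\log(v_i/v_i^*)\le C\log(2+1/a)$.*

*Proof.* Put the origin at the centre of the ball, and let $\mathcal S$ be the set of all sites with $|y|<2/3$. Let $v_i^{\mathcal S}$ and $v_i^{\mathcal S,h}$ be the prediction variances, under $f_a$ and $h$, from the earlier sites in $\mathcal S$.

For $i\in J$ these earlier sites belong to $N_i$, and $\chi(\cdot-x_i)e_i$ is carried by $\mathcal S$. Hence $v_i\le v_i^{\mathcal S}$ and, by (6), $v_i^{\mathcal S,h}\le(1+C\kappa_i^2)v_i^*$. Since $v_i^{\mathcal S}\ge v_i^{\mathcal S,h}$ for every site in $\mathcal S$, (7) gives
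$$\sum_{i\in J}\log(v_i/v_i^*)\le C+\sum_{x_i\in\mathcal S}\log(v_i^{\mathcal S}/v_i^{\mathcal S,h})=C+\log\det(I+\Gamma).$$
Here $\Gamma$ is the $g$-Gram matrix of an $h$-orthonormal basis $(o_j)$ of the measures on $\mathcal S$.

Split each $\hat o_j$ into its Taylor polynomial of degree $p$ and a remainder. For the corresponding Gram matrices, $\Gamma\le2\Gamma^P+2\Gamma^E$. Bessel's inequality gives $\sum_j|\partial^\gamma\hat o_j|^2\le C_\gamma w^{-2s}$, so $\operatorname{tr}\Gamma^E\le C$ and $\operatorname{tr}\Gamma^P\le Ca^{-2\nu}$. The rank of $\Gamma^P$ is bounded. The lemma therefore follows from
$$\log\det(I+\Gamma)\le\log\det(I+2\Gamma^P)+2\operatorname{tr}\Gamma^E.\qquad∎$$

**Lemma 3.4.** *Let $J_t$ be the set of regular indices with $t\le r_i<2t$ in the original units, and let $R_t$ be the corresponding principal submatrix of $R$. Then $\|R_t-I\|\le C(B_t^{1/2}+S_t)$, where*
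$$B_t=t^{-d}\sum_{z\in\mathbb Z^d,\ |z|\le C/t}(1+|z|)^{-4(q-\nu)},\qquad S_t=\sum_{i\in J_t}\|P_i\|_g^2\le Ct^{2\beta-d}.$$

*Proof.* At scale $t$, the sites lie in $Ct^{-d}$ unit cubes. The bound on $S_t$ thus follows from (7) and (9). Write $R_t=R^h+R^g$ according to $f_a=h+g$.

With $\zeta_i=\varepsilon_i-e_i$, we have
$$(R^h-I)_{ij}=\langle\zeta_i,e_j\rangle_h+\langle e_i,\zeta_j\rangle_h+\langle\zeta_i,\zeta_j\rangle_h .$$
By Bessel's inequality, (7) and (8), the squares of the entries with $|x_i-x_j|\le5$ sum to at most $Ct^{-d}$.

By (4), the covariance function belonging to $h$ is smooth away from the origin, and it decreases rapidly together with all its derivatives. For the other pairs, the bound on $|\varepsilon_i|_l$ in (8) therefore gives $|R^h_{ij}|\le C\kappa_i\kappa_j|x_i-x_j|^{-d}$. Hence $\|R^h-I\|^2\le Ct^{-d}$.

Next, $0\le R^g\le2R^P+2R^E$, where $R^P$ and $R^E$ are the Gram matrices in $L^2(g)$ of the functions $e^{\mathrm i\omega\cdot x_i}P_i$ and $e^{\mathrm i\omega\cdot x_i}E_i$. Clearly $\|R^P\|\le\operatorname{tr}R^P=S_t$. By (4), (5) and (8),
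$$|\partial^\gamma(E_i\bar E_jg)|\le C_\gamma\kappa_i\kappa_j|\omega|^{2(q-\nu)-d-|\gamma|}e^{-|\omega|/2}.$$

Use a smooth dyadic partition of unity and integrate by parts. The piece with $|\omega|\asymp\tau$ contributes at most $C\kappa_i\kappa_j\tau^{2(q-\nu)}e^{-c\tau}(1+\tau|x_i-x_j|)^{-5}$ to $|R^E_{ij}|$. Summation over $\tau$ gives
$$|R^E_{ij}|\le C\kappa_i\kappa_j(1+|x_i-x_j|)^{-2(q-\nu)} .$$
By (7), $\|R^E\|^2\le CB_t$. ∎

## 4. Asymptotic efficiency of the estimator

Let $\Psi(M)$ equal $M$, $M\log(1+M)$ or $M^{2-4\beta/d}$, according as $4\beta>d$, $4\beta=d$ or $4\beta<d$. Then $m/m_n^*\to\infty$ implies $\Psi(M)=o(n)$.

**Theorem 4.1.** *Suppose that Condition 2.2 holds. Then, uniformly in $\alpha\in\mathcal A$,*
$$\sum_i\log(v_i/v_i^*)\le C\{M+M_0\log(1+M)\},\tag{10}$$
$$\|R-I\|^2\le C\{\Psi(M)+M_0^2\log^2(1+M)\}.\tag{11}$$
*If, moreover, $m/m_n^*\to\infty$ and $M_0\log(1+M)=o(\sqrt n)$, then*
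$$\sqrt n\,(\tilde\theta_n(\hat\alpha_n)-\theta)\xrightarrow{\mathcal D}N(0,2\theta^2)$$
*for every sequence of $\mathcal A$-valued random variables $\hat\alpha_n$, and $\tilde\theta_n(\hat\alpha_n)$ differs from the maximum likelihood estimator by $o_P(n^{-1/2})$.*

The theorem covers the joint maximizer of $\tilde L_n$ as well as a fixed, misspecified range. The sum in (10) is twice the Kullback–Leibler divergence between the model and its approximation.

The assumption on $M_0$ is automatic in the following cases:

- every ordering, if $\nu<1$;
- the maximin ordering, for every $\nu$;
- the designs of Example 2.4, if $\beta<1/2$ or $d=1$.

In the remaining cases of Example 2.4, it costs a logarithmic factor in $m$. Since $M_0\le CM$, the condition $m/(\sqrt n\log n)\to\infty$ suffices for every $\nu$ and every ordering.

*Proof of Theorem 4.1.* Indices $i\le m$ have $\varepsilon_i=\varepsilon_i^*$. Divide the others into the irregular ones and the sets $J_t$, where $t$ runs through the powers of $2$ in $[c_0M^{-1/d}/2,1]$. By (7) and (8), the set $J_t$ contributes at most $Ct^{-d}$ to (10). By Lemma 3.3 at scale $c_0M^{-1/d}$, the irregular indices contribute an amount $T\le CM_0\log(1+M)$. This proves (10).

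Put $\Delta=A-I$, so that $\|R-I\|\le2\|\Delta\|+\|\Delta^T\Delta\|$. The $i$th row of $\Delta$ has squared length
$$2-2(v_i^*/v_i)^{1/2}\le\log(v_i/v_i^*) .$$
The matrix $\Delta^T\Delta$ is a sum over the groups of rows, and the irregular group contributes at most $T$ to its norm.

Let $A_t$, $I_t$ and $\Delta_t$ consist of the rows in $J_t$, and put $O=R_t^{-1/2}A_t$. Then
$$\Delta_t^T\Delta_t\le2(A_t-O)^T(A_t-O)+2(O-I_t)^T(O-I_t).$$
The singular values of $A_t-O$ are the numbers $|\sqrt\lambda-1|$, with $\lambda$ an eigenvalue of $R_t$. Both such a number and its square are at most $|\lambda-1|$. The matrix $O$ has orthonormal rows, so $O-I_t$ has operator norm at most $2$. Consequently $\|\Delta_t^T\Delta_t\|\le6\|R_t-I\|+4\|\Delta_t\|$.

Since $\|\Delta_t\|^2\le Ct^{-d}\le CB_t$, Lemma 3.4 gives
$$\|R-I\|\le C\sum_t(B_t^{1/2}+S_t)+CM_0\log(1+M).\tag{12}$$
Because $q-\nu\ge\beta$, we have $B_t+S_t^2\le C\Psi(t^{-d})$. Summing over the dyadic scales proves (11).

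It remains to treat the unknown range. Let $\alpha_0$ be the true value, and put $U=1+\sup_\alpha\|R-I\|$, which is $o(\sqrt n)$. Let $Q^*=\sum_iX(\varepsilon_i^*)^2$ be calculated at $\alpha_0$, so that $Q^*/\theta$ is $\chi^2_n$-distributed. We show that
$$E\sup_{\alpha\in\mathcal A}|Q_n(\alpha)-Q^*|\le C\theta(U+n^{1/3}).\tag{13}$$
This bound also applies to the exact likelihood, with $U=1$, so it implies both remaining assertions.

First, $Q_n(\alpha_0)-Q^*$ has mean $0$ and variance $2\theta^2\|R-I\|^2$.

Second, we bound the bias. For given $\alpha$, let $W_j$ be the Gram matrix of the $\hat\varepsilon_i^*$ in $L^2(w^{2j}f_\alpha)$. The first function in (3) is bounded and has integral $n$. As $d\le3$, it follows that $\operatorname{tr}W_2\le C$ and, by splitting at $|\omega|=n^{1/3}$, that $\operatorname{tr}W_1\le Cn^{1/3}$. Bessel's inequality gives $\|W_1\|^2\le\operatorname{tr}W_2$. Since $\|A^TA-I\|=\|R-I\|$,
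$$\sum_i\|w\hat\varepsilon_i\|^2_{f_\alpha}=\operatorname{tr}(A^TAW_1)\le C(n^{1/3}+U),\qquad\sum_i\|w^2\hat\varepsilon_i\|^2_{f_\alpha}\le CU.\tag{14}$$
We have $|f_{\alpha_0}-f_\alpha|+|\partial_\alpha f_\alpha|\le Cw^2f_\alpha$. Therefore $|EQ_n(\alpha)-n\theta|\le C\theta(n^{1/3}+U)$.

Third, we bound the fluctuation in $\alpha$. Denote $\alpha$-derivatives by a dot. Differentiating the relations $\|\varepsilon_i\|_{f_\alpha}=1$ and $\langle\varepsilon_i,\phi\rangle_{f_\alpha}=0$, for $\phi$ on $N_i$, gives $\|\dot\varepsilon_i\|_{f_\alpha}\le C\|w^2\hat\varepsilon_i\|_{f_\alpha}$.

Write $(X(\varepsilon_i))_i=\theta^{1/2}G\xi$, where the standard normal vector $\xi$ does not depend on $\alpha$. As $f_\alpha\asymp f_{\alpha_0}$, the squared operator norm of $G$ is at most $CU$, and $\|\dot G\|^2\le CU$ by (14). Thus $\dot Q_n=2\theta\xi^TG^T\dot G\xi$ has standard deviation at most $C\theta U$. Integration of $\dot Q_n-E\dot Q_n$ over $\mathcal A$ completes the proof of (13). ∎

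## 5. The efficiency loss in two examples

In this section $\alpha$ is known, which is the most favourable case. We begin with the coordinate ordering.

**Theorem 5.1.** *Consider the equidistant sites on the line, or the transect design, of Example 2.4. Let $m\ge q$ and $4\beta<d$. For $M\ge C$,*
$$\lambda_1\ge cM^{1-2\beta/d}\quad\text{if }\beta>0,\qquad\lambda_1\ge cM/\log^2M\quad\text{if }\beta=0.\tag{15}$$
*Hence efficiency requires $m/m_n^*\to\infty$ if $\beta>0$, and $m\log^2n/m_n^*\to\infty$ if $\beta=0$. If $0<\beta<1/2$, then*
$$\operatorname{Var}(\tilde\theta_n/\theta)\asymp n^{-1}+n^{-2}(n/m)^{2-4\beta/d},$$
*and $\tilde\theta_n$ is efficient if and only if $m/m_n^*\to\infty$. When this fails, no affine normalization has a non-degenerate normal limit.*

For instance, on the line with $\nu=7/8$, efficiency holds precisely when $m/n^{1/3}\to\infty$. This contradicts Theorem 2 in [22]. The proof given there takes the $L^1$-norms of the derivatives of the sampled spectral density to be bounded uniformly in $n$. The norm of the $k$th derivative is in fact of order $n^k$.

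*Proof of Theorem 5.1.* The restriction of $X$ to a line is a Matérn process with the same $\nu$ and $\alpha$. At least half of the $\varepsilon_i$ are therefore translates of one measure on a line, and their radius is $t\asymp M^{-1/d}$.

We study this measure $\varepsilon$ in dimension one at scale $t$. It is carried by $\{-1,\dots,-1/m,0\}$. Applying (7) and (8) to the last $m$ of $2m$ consecutive sites, we find that $m|\varepsilon|_l^2\le C$. By (5), each derivative of $F=\sqrt m\,\hat\varepsilon$ is bounded on $[-1,1]$.

Put $\eta=a^{-\nu}\max_{|\omega|\le a}|F|$, and let $j\in\{p,q\}$. The Taylor polynomial of $F$ of degree $j$ is bounded by $\eta a^\nu+Ca^{j+1}$ on $[-a,a]$. Consequently,
$$|F(\omega)|\le C\omega^j(\eta a^{\nu-j}+\omega),\qquad a\le\omega\le1.\tag{16}$$

The autoregression of order $m$ defined by the Yule–Walker equations reproduces the autocovariances at lags $0,\dots,m$ (see [3], Section 8.1). This means that, for every $\mu$ on $\{-1,\dots,-1/m,0\}$,
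$$\|\mu\|^2_{f_a}=\frac1{2\pi}\int_{-\pi m}^{\pi m}\frac{|\hat\mu|^2}{|F|^2}\,d\omega .$$

Let $\mu_j$ be the $j$th difference with step $\lfloor m/q\rfloor/m$. Its Fourier transform is bounded, and its modulus is of exact order $|\omega|^j$ on $[-1,1]$. Hence $\|\mu_q\|^2_{f_a}\le C$ and $\|\mu_p\|^2_{f_a}\le Ca^{2p-2\nu}$. For $\nu=p$, the last bound is replaced by $C\log(1/a)$.

Put $y=\eta a^{\nu-j}+a$. If $y\le1/2$, integration over $[y,2y]$ and (16) give $\|\mu_j\|^2_{f_a}\ge c/y$. Thus, in all cases,
$$\eta a^{\nu-j}+a\ge c\min(1,\|\mu_j\|_{f_a}^{-2}).$$
Let $a$ be small. The choice $j=q$ gives $\eta\ge ca^{q-\nu}$. The choice $j=p$ gives $\eta\ge ca^{\nu-p}$ if $0<\nu-p<1/2$, and $\eta\ge c/\log(1/a)$ if $\nu=p$.

In the original units, there is therefore a frequency of modulus at most $\alpha$ at which $\sum_i|\hat\varepsilon_i|^2\ge cn\eta^2/m$. Now (3) gives (15).

The necessary conditions follow from $\|R-I\|\ge\lambda_1-1$ and Lemma 2.1. If $0<\beta<1/2$, then (11) gives $\|R-I\|\le CM^{1-2\beta/d}$, and (2) gives the order of the variance. Along a subsequence with $m\le Cm_n^*$ we then have $\|R\|\le C\lambda_1$, so Lemma 2.1 yields the last claims. ∎

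The maximin ordering does better, but it too can require polynomial depth.

**Theorem 5.2.** *In Example 2.3, suppose that $\nu<1$, that $s$ is not an integer and that $m\ge m_0$.*

(a) *If $m\le\sqrt n$, then $\lambda_1\ge cn^{1-2\nu/d}m^{-2}$. Thus, if $4\nu<d$, efficiency requires $m/n^{1/4-\nu/d}\to\infty$.*

(b) *If $d\le2$ and $4\nu<d$, this condition is also sufficient. When it fails, no affine normalization of $\tilde\theta_n$ has a non-degenerate normal limit.*

Part (a) includes the exponential covariance in the plane, for which $\lambda_1\ge c\sqrt n/m^2$. By the proof of Lemma 2.1, $\sqrt n(\tilde\theta_n-\theta)$ then has no normal limit for any fixed $m\ge m_0$.

Two published results are needed. The first is the sampling inequality of [1], Theorem 4.1. If $v\in H^s$ vanishes on a set with sufficiently small fill distance $\ell$ in a cube $\Omega$ of side at least $1$, then
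$$\|v\|_{L^2(\Omega)}\le C\ell^s\|v\|_{H^s}.\tag{17}$$
By scaling, $C$ does not depend on the cube.

The second concerns the distribution $\Pi=(1-|y|^2)_+^{-s}/\Gamma(1-s)$, defined by analytic continuation in $s$. It is carried by the closed unit ball and is smooth in the open ball. Moreover, $\Pi(0)\ne0$ because $s$ is not an integer. Its Fourier transform is a multiple of $|\omega|^\nu J_{-\nu}(|\omega|)$, where $J_{-\nu}$ is a Bessel function [6], so $\Pi\in H^{-s}$. Finally,
$$|\cdot|^{2s-d}*\Pi\quad\text{is constant in the open unit ball.}\tag{18}$$
For $0<s<\min(1,d/2)$, this is M. Riesz's formula for the equilibrium measure of a ball ([13], Appendix). It extends to all $s>0$ because the value of the convolution at an interior point is analytic in $s$.

*Proof of Theorem 5.2.* Put $\ell=m^{-1/d}$ and $\sigma=\ell^{s+d/2}$. In Steps 1–3 we work at a scale $t$ at which $1\le r_i\le\bar r$, for a constant $\bar r$. The earlier sites then have fill distance at most $C\ell$ in $D/t$. We call $i$ *interior* if $x_i$ is at least $1/(4\ell)$ from the boundary of $D/t$.

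Define $u_i(y)=\langle\delta_y,e_i\rangle_h$. This function vanishes at the earlier sites, and its Fourier transform is a multiple of $\overline{\hat e_i}h$. With the origin at $x_i$, (4) and (6) give
$$\|u_i\|_{H^{s-j}}\asymp|e_i|_j,\qquad\|y_r^ju_i\|_{H^s}\le C_j|e_i|_j.\tag{19}$$

*Step 1: localization.* We show that, for interior $i$ and $\rho\ge1$,
$$\kappa_i+\|u_i\|_{L^1}\le C\sigma,\qquad\int_{|y|>\rho\ell}|u_i|\le C\rho^{-d/2}\sigma.\tag{20}$$
Apply (17) and (19) inside $D/t$, and the bound $\||y|^lu_i\|_{L^2}\le C$ outside. Since $l>s+2d$, this gives
$$\|u_i\|_{L^2}\le C\ell^s,\qquad\||y|^du_i\|_{L^2}\le C\ell^s(|e_i|_d+\ell^d).$$
Splitting the frequency integral for $\|u_i\|_{H^{s-d}}$ at $|\omega|=1/\ell$ gives $|e_i|_d\le C\ell^d(1+\|u_i\|_{L^1}/\sigma)$. By the Cauchy–Schwarz inequality,
$$\int_{|y|\le\rho\ell}|u_i|\le C\rho^{d/2}\sigma,\qquad\int_{|y|>\rho\ell}|u_i|\le C\rho^{-d/2}(\sigma+\|u_i\|_{L^1}).$$
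A large fixed $\rho$ shows that $\|u_i\|_{L^1}\le C\sigma$. Since $L^1$ is embedded in $H^{s-l}$, (20) follows.

*Step 2: at least $cn$ interior indices satisfy $|\int u_i|\ge c\sigma$.* Let $m\le\sqrt n$ and take $t=c_0M^{-1/d}$, so that $t\le\ell$. Consider the indices $n'<i\le n$, where $n'=\lfloor n/k\rfloor$ and $k$ is a constant chosen below. The constant $\bar r$ may depend on $k$.

Let $\zeta(y)=\zeta_0(ty)$, where $\zeta_0\ge0$ is smooth, non-zero and supported in $[1/3,2/3]^d$. Let $\mathcal E_j$ be the squared $h$-distance from $\zeta\,dy$ to the measures on the first $j$ sites. Then
$$\sum_{n'<i\le n}\Big(\int\zeta u_i\Big)^2=\mathcal E_{n'}-\mathcal E_n .$$

By duality, $\mathcal E_j$ is comparable to the supremum of $(\int\zeta v)^2/\|v\|^2_{H^s}$ over functions $v$ vanishing at these sites. Their separation and fill distance are of order $\tau=(n/j)^{1/d}\ell$, which is small for $j\ge n'$ and $m\ge m_0$. By (17), $\mathcal E_j\le C\tau^{2s}t^{-d}$.

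For the reverse inequality, let $v$ be a sum of order $(\tau t)^{-d}$ disjoint bumps of height $1$ and radius $c\tau$. Place them where $\zeta\ge c$ and away from the sites. Then $\int\zeta v\ge ct^{-d}$ and, by interpolation between integer orders, $\|v\|^2_{H^s}\le C\tau^{-2s}t^{-d}$.

Hence $\mathcal E_j\asymp(n/j)^{2s/d}n\sigma^2$, with constants independent of $k$. We choose $k$ so that $\mathcal E_{n'}-\mathcal E_n\ge cn\sigma^2$.

If $tx_i\notin[1/4,3/4]^d$, then (19) gives $|\int\zeta u_i|\le Ct^{l-d/2}$, which is $o(\sigma)$ as $m\to\infty$. Otherwise $i$ is interior, and (20) gives $\int\zeta u_i=\zeta(x_i)\int u_i+o(\sigma)$ and $|\int u_i|\le C\sigma$. These estimates are uniform in $i$, so the claim follows for $m\ge m_0$.

*Step 3: the indices found in Step 2 satisfy $|\varepsilon_i(1)|\ge ca^{2\nu}\sigma$.* Suppose that this fails for every choice of $c$ and $m_0$. With the origin at $x_i$ and the index omitted, there is then a sequence of cases in which $m\to\infty$, $a\to0$, $r_i\to b\ge1$ and
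$$\sigma^{-1}\!\int u\to z\ne0,\qquad a^{-2\nu}\varepsilon(1)/\sigma\to0 .$$

Let $K$, $K_h$ and $K_g$ be the covariance functions belonging to $f_a$, $h$ and $g$. The function
$$V=(K*\varepsilon-u)/\sigma=\{K_h*(\varepsilon-e)+K_g*\varepsilon\}/\sigma$$
vanishes on $N_i$. The first term on the right is bounded in $H^s$ by (8) and (20).

For the second term, note that $p=0$ and $P=\varepsilon(1)$, so
$$K_g*\varepsilon(y)=\varepsilon(1)K_g(y)+\int\bar Eg+\int(e^{\mathrm i\omega\cdot y}-1)\bar Eg .$$
The derivatives of $K_g$ are $O(a^{-2\nu})$. The middle term is $O(\sigma)$ by the parity argument in Lemma 3.2. The last term and its derivatives are locally $O(\sigma)$, because $|E|\le C\sigma|\omega|w^{-s-l}$ and $\nu<1$.

A subsequence of the functions $V$ therefore converges, weakly in $H^s_{\rm loc}$ and locally uniformly, to a function $V_\infty$. This limit vanishes for $|y|\le b$, since $N_i$ becomes dense there.

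Let $\Pi_\rho=\Pi(\cdot/\rho)$, and fix $\rho>b$. By (20), $\chi u/\sigma\to z\delta_0$ as distributions. By (19) and (20), $(1-\chi)u/\sigma$ is bounded in $H^s$ and tends to $0$ in $L^1$, so it tends weakly to $0$ in $H^s$. Thus $\langle\Pi_\rho,u\rangle/\sigma\to z\Pi(0)$.

On the other hand, $K-K(0)\to-c|\cdot|^{2\nu}$ locally uniformly, and with all derivatives away from the origin. By (18), $(K-K(0))*\Pi_\rho$ converges to a constant, with all derivatives, on compact subsets of $|y|<\rho$. We also have $|\varepsilon|_l\le C\sigma$ and $K(0)\asymp a^{-2\nu}$. It follows that
$$\langle\Pi_\rho,K*\varepsilon\rangle/\sigma=\varepsilon(K*\Pi_\rho)/\sigma\to0 .$$

We conclude that $\langle\Pi_\rho,V_\infty\rangle=-z\Pi(0)\ne0$ for every $\rho>b$. For $\rho<b$, this pairing is $0$. That is impossible, because $\rho\mapsto\Pi_\rho$ is continuous in $H^{-s}$.

*Step 4: conclusion.* Return to the original units, and put $S=\sum_{i>m}\varepsilon_i(1)^2$. By Steps 2 and 3,
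$$S\ge cnt^{2\nu}\sigma^2\ge cn^{1-2\nu/d}m^{-2}.$$
Also $\lambda_1\ge cS$, by (3) with $\omega=0$. This proves (a).

In (b) we have $4(q-\nu)>d$, so $B_t\le Ct^{-d}$. Moreover, $\|P_i\|_g^2\le C\varepsilon_i(1)^2$, where the right side is in the original units. Hence (12) gives
$$\|R-I\|\le C(M^{1/2}+S).\tag{21}$$
If $m\le Cn^{1/4-\nu/d}$ along a subsequence, then $S\ge c\sqrt n$ and $\|R\|\le CS\le C\lambda_1$ along it. Lemma 2.1 then excludes a normal limit.

For sufficiency, note that $m_n^*=n^\gamma$ with $\gamma<1/2$. By Theorem 4.1 we may assume that $m\le n^{\gamma'}$ for some $\gamma'\in(\gamma,1/2)$. For $i\in J_t$, (9) gives $\varepsilon_i(1)^2\le C\kappa_i^2t^{2\nu}$.

The set $J_t$ has at most $Cmt^{-d}$ elements, and its interior elements satisfy (20). The others lie in $Ct^{1-d}/\ell$ unit cubes at scale $t$, and to these we apply (7). Therefore
$$S\le C\sum_tt^{2\nu}(mt^{-d}\sigma^2+t^{1-d}m^{1/d}).$$
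The first terms sum to $O(n^{1-2\nu/d}m^{-2})$. The second terms sum to $O(m)$ if $d=1$, and to $O(\sqrt n\,(m/n)^\nu)$ if $d=2$. Thus $S=o(\sqrt n)$ when $m/n^{1/4-\nu/d}\to\infty$, and efficiency follows from (21) and Lemma 2.1. ∎

**Remark 5.3.** Polynomial depth can be avoided by changing the predictors, in the manner of the restricted likelihood in [17]. In Example 2.3, define $\varepsilon_i$ for $i>m$ by minimizing only over those $\phi$ for which $\delta_{x_i}-\phi$ annihilates the polynomials of degree at most $\lfloor\nu\rfloor+1$. For $m\ge m_0$, all indices are regular for this degree too.

With $p$ and $q$ increased by one, the proofs of (8), Lemma 3.4 and Theorem 4.1 apply as they stand. The only change is that, in the differentiation step, $\phi$ is restricted to annihilate the same polynomials. Now $P_i=0$ and $4(q-\nu)>d$, so $\|R-I\|^2\le CM$. The modified estimator is thus efficient whenever $m\to\infty$.

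Some questions remain. We have not shown that the depth $\log n$ is necessary when $4\beta=d$, and at integer $\nu$ our two bounds differ by a factor $\log^2n$. For the maximin ordering, the exact threshold has been found only for $d\le2$ and $\nu<d/4$. Unknown smoothness and measurement error are not treated.
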